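\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[totalwidth=480pt,totalheight=720pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
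\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sol}{Sol}

\begin{document}

\title[Approximation of arbitrary pcf fractals]{Approximation of arbitrary
pcf fractals by discrete graphs: norm resolvent convergence without a
harmonic structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On every connected post-critically finite (pcf) self-similar set, the
rescaled Laplacians of the simple random walks on the approximating
graphs converge in norm resolvent sense, along the residue classes of
the level modulo a fixed period. No symmetry and no solution of the
renormalisation problem is assumed. The limits are self-similar
Laplacians on a canonical quotient of the fractal, and this quotient is
the fractal itself exactly when the renormalisation problem is solvable.

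The result rests on asymptotics, valid for all weights, of all orbits of
the renormalisation map. We also prove that every connected pcf
self-similar set carries a regular harmonic structure for each
sufficiently high iterate of its function system.
\end{abstract}

\maketitle

\section{Introduction}

This article determines the scaling limits of the graph Laplacians
approximating a pcf fractal when nothing is known about the
renormalisation problem. Post and Simmer~\cite{PS18} proved norm
resolvent convergence of such Laplacians under the usual hypothesis of
the subject, namely that the graph energies are both self-similar and
compatible. We remove the compatibility. Background on pcf fractals can
be found in~\cite{Ki01}, and precise definitions are given in
Section~\ref{sec:fractals}.

Let $K=F_1(K)\cup\dots\cup F_N(K)$ be a connected pcf fractal with
boundary $V_0$, and let $N_0=|V_0|$. For a word
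$w\in W_m=\{1,\dots,N\}^m$ put $F_w=F_{w_1}\circ\dots\circ F_{w_m}$. The
graph $G_m$ has vertex set $V_m=\bigcup_{w\in W_m}F_w(V_0)$ and consists
of one complete graph on each $F_w(V_0)$. Let $\cD$ be the cone of energy
forms of connected networks on $V_0$. Any $E\in\cD$ and any
\emph{weights} $r_1,\dots,r_N>0$ give the graph energies
\begin{equation}\label{eq:energy}
  \cE_m(f)=S_mE(f):=\sum_{w\in W_m}r_w^{-1}E(f\circ F_w),
  \qquad r_w=r_{w_1}\cdots r_{w_m},
\end{equation}
for $f\colon V_m\to\R$. We write $R_m$ for the effective resistance of
$\cE_m$. The \emph{renormalisation map} is
\begin{equation}\label{eq:Lambda}
  \Lambda E(u):=\min\{\,S_1E(f)\mid f|_{V_0}=u\,\}.
\end{equation}
The \emph{renormalisation problem} asks for an \emph{eigenform}, that
is, an $E\in\cD$ with $\Lambda E=\rho^{-1}E$ for some $\rho>0$. This is
the case in which the forms $\rho^m\cE_m$ are compatible. If
$\Lambda E=E$ and all $r_i<1$, then $(E,r)$ is called a \emph{regular
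harmonic structure}.

Eigenforms need not exist. For equal weights this was found by Hattori,
Hattori and Watanabe~\cite{HHW87}, and Peirone~\cite{Pe19} constructed a
pcf fractal which has no eigenform for any weights. The basic question
whether the simple random walk on $G_m$ has a scaling limit is therefore
not answered by the theory of harmonic structures.

\subsection{Main results}

Our first result holds for all weights. Let $L_0(t)=t$ and
$L_{j+1}=\log L_j$, and let $q=\binom{N_0}2$ be the number of pairs
$e=\{x,y\}\subset V_0$.

\begin{theorem}\label{thm:res}
Let $K$ be a pcf fractal and let $r_1,\dots,r_N>0$. There are integers
$p\ge1$ and $0\le k\le q$, and for each pair $e$ a function
\[
  \sigma_e(m)=\rho_e^m\,m^{a_{e,1}}(\log m)^{a_{e,2}}\cdots
  L_{k-1}(m)^{a_{e,k}}\qquad(\rho_e>0,\ a_{e,i}\in\R),
\]
with the following property. For every $E\in\cD$, every $e=\{x,y\}$ and
every residue class $j\in\Z/p\Z$, the quotient $R_m(x,y)/\sigma_e(m)$ has
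a finite positive limit as $m\to\infty$ in the class $j$.
\end{theorem}

Let $\sigma_m$ be the eventually largest of the functions $\sigma_e(m)$
(put $\sigma_m=1$ for the finitely many $m$ where it is undefined), and
let $\rho=\max_e\rho_e$. We call the weights \emph{regular} if
$\max_ir_i<\rho$. The weights of a regular harmonic structure are regular,
since then $\rho=1$. More importantly, \emph{equal weights are regular on
every pcf fractal} (Lemma~\ref{lem:cap}).

\begin{theorem}\label{thm:main}
Let $K$ be a pcf fractal with regular weights, let $E\in\cD$, and let
$m\to\infty$ in a class $j\in\Z/p\Z$.
\begin{enumerate}
\item There is a continuous pseudo-metric $R^{(j)}\ne0$ on $K$ such that
  \[
    \max_{x,y\in V_m}\bigl|\sigma_m^{-1}R_m(x,y)-R^{(j)}(x,y)\bigr|\to0.
  \]
  The space $\wh K$ obtained by identifying points at distance zero
  depends neither on $E$ nor on $j$, and $R^{(j)}$ is a resistance metric
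  on $\wh K$. Its energy form $\cE^{(j)}$ is strongly local. Regarded as
  functionals $C(K)\to[0,\infty]$, these forms satisfy
  \begin{equation}\label{eq:selfsim}
    \cE^{(j+1)}(u)=\rho\sum_{i=1}^Nr_i^{-1}\cE^{(j)}(u\circ F_i).
  \end{equation}
\item Let $\mu_m$ on $V_m$ and $\mu$ on $K$ be Borel probability measures
  of full support with $\mu_m\to\mu$ weakly, and let $\wh\mu$ be the image
  of $\mu$ on $\wh K$. Let $\Delta_m$ be the operator of $\sigma_m\cE_m$
  in $\ell^2(V_m,\mu_m)$, and $\wt\Delta$ that of $\cE^{(j)}$ in
  $\mathsf L^2(\wh K,\wh\mu)$. There are contractions
  $J=J_m\colon\ell^2(V_m,\mu_m)\to\mathsf L^2(\wh K,\wh\mu)$ such that
  \begin{gather*}
    \|(\id-J^*J)(\Delta_m+1)^{-1/2}\|\to0,\qquad
    \|(\id-JJ^*)(\wt\Delta+1)^{-1/2}\|\to0,\\
    \|(\wt\Delta+1)^{-1}J-J(\Delta_m+1)^{-1}\|\to0.
  \end{gather*}
  The spectrum of $\wt\Delta$ is discrete, and the eigenvalues, counted
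  with multiplicity, satisfy $\lambda_l(\Delta_m)\to\lambda_l(\wt\Delta)$
  for every $l\in\N$.
\item We have $\wh K=K$ if and only if $\Lambda$ has an eigenform.
\end{enumerate}
\end{theorem}

Part~(2) is the generalised norm resolvent convergence used
in~\cite[Sec.~1.1]{PS18}. Taking unit weights and conductances we obtain
a statement without any hypothesis on the fractal.

\begin{corollary}\label{cor:walk}
Let $K$ be any pcf fractal, let $\mathsf P_m$ be the transition operator
of the simple random walk on $G_m$, and let $\sigma_m$ and $p$ belong to
the weights $r_i=1$. In each residue class modulo $p$, the operators
$N^m\sigma_m(\id-\mathsf P_m)$ converge in the above sense to the
Laplacian of a diffusion on the non-trivial continuum $\wh K$. The
corresponding continuous time walks converge in law to this diffusion.
\end{corollary}

The period, the quotient and the corrections to exponential scaling all
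occur for simple random walks on planar fractals, see
Section~\ref{sec:examples}. On a gasket with five cells, for instance,
the correct time scale is $10^m\sqrt m$.

Theorem~\ref{thm:main} keeps the weights and allows the space to
collapse. If one is free to choose the weights on a finer level, then no
collapse is needed.

\begin{theorem}\label{thm:exist}
Let $K$ be a pcf fractal. For every sufficiently large $n$, the system
$(F_w)_{w\in W_n}$ admits a regular harmonic structure.
\end{theorem}

\subsection{Previous works and further developments}

Eigenforms were constructed by Lindstr{\o}m~\cite{Li90} for nested
fractals. Metz~\cite{Me95} studied $\Lambda$ as a non-expansive map, and
Sabot~\cite{Sa97} gave criteria for existence and for non-existence.
Peirone~\cite{Pe00,Pe04} proved convergence of the normalised iterates of
$\Lambda$, and $\Gamma$-convergence of the graph energies, \emph{provided
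an eigenform exists}; see~\cite{CJQ26} for a recent non-linear version on
nested fractals. Orbits which degenerate have been studied in
one-parameter families, in connection with asymptotically one-dimensional
diffusions~\cite{HHW94}. In that setting Hambly and Yang~\cite{HY19}
obtained limits on ``shorted'' fractals, which are the forerunners of
$\wh K$. We know of no earlier general convergence theorem in the absence
of an eigenform. The convergence theorems of non-linear Perron--Frobenius
theory in~\cite{AGLN06,Lin22} concern bounded orbits in polyhedral cones.
Here the orbits leave every compact set even after scalar normalisation,
and $\Lambda$ is monotone for the order of quadratic forms, whose cone is
not polyhedral.

When all boundary points are fixed points of the $F_i$, as assumed
in~\cite{PS18}, the existence of a regular harmonic structure for some
iterate is due to Peirone~\cite{Pe14}. Theorem~\ref{thm:exist} extends
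this to Kigami's whole class, with a short proof. The idea of making some
cells almost perfect conductors is taken from~\cite{HMT06}.

The proof of Theorem~\ref{thm:res} uses several further known ideas.
Discounted fixed point equations were combined with semi-algebraic and
o-minimal geometry in game theory~\cite{BK76,BGV15}, where they yield the
leading growth rate. We repeat the discounting on the scales
$t,\log t,\log\log t,\dots$ and show that the procedure stops. The
holomorphic extension of $\Lambda$ to a Siegel domain is due to
Sabot~\cite{Sa03}, and limit retractions are a standard tool for
iterating a single holomorphic map~\cite{Ab89}. Convergence of processes
is deduced from convergence of resistances by Croydon's
theorem~\cite{Cr18}; see~\cite{Oi26} for quantitative results of this
kind. Section~\ref{sec:abstract} contains an elementary operator
analogue, based on a common parent space as in~\cite{PZ22}.

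We obtain no rate of convergence. For the resistances it cannot be
exponential in general (Subsection~\ref{ssec:five}). We do not know
whether the factors $\log m,\log\log m,\dots$ allowed in
Theorem~\ref{thm:res} actually occur.

\subsection{Structure of the article}

Section~\ref{sec:abstract} reduces norm resolvent convergence to
convergence of resistances. Section~\ref{sec:fractals} collects the
properties of $\Lambda$ that we need. The main work is the proof of
Theorem~\ref{thm:res} in Section~\ref{sec:core}. The other results are
proved in Section~\ref{sec:conv}, and Section~\ref{sec:examples} is
devoted to examples.

\section{An abstract norm resolvent estimate}\label{sec:abstract}

A metric $R$ on a set $X$ is a \emph{resistance metric} if its
restriction to each finite subset is the effective resistance of a
connected network on that subset. A \emph{charge} is a finitely supported
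signed measure $\nu$ of total mass zero. For compact $(X,R)$ and
$u\in C(X)$ put
\begin{equation}\label{eq:dual}
  Q(\nu)=-\tfrac12\iint R\,\mathrm d\nu\,\mathrm d\nu,\qquad
  \cE(u)=\sup\{\,2\nu(u)-Q(\nu)\mid\nu\text{ a charge}\,\}.
\end{equation}
We use the following facts from~\cite[Secs.~2.3--2.4]{Ki01}
and~\cite{Ki12}. On $\{\cE<\infty\}$, the functional $\cE$ is a resistance
form with effective resistance $R$. The subspace of functions vanishing
at a point $o$ has the reproducing kernel
$\frac12(R(x,o)+R(y,o)-R(x,y))$. For every Borel probability measure
$\mu$ of full support, $\cE$ is a regular Dirichlet form in
$\mathsf L^2(X,\mu)$. Its operator $\Delta\ge0$ has compact resolvent,
and its kernel consists of the constants.

Let $(\wt X,\wt R,\wt\mu)$ be a second such space, with operator
$\wt\Delta$, and let $\pi$ be a coupling of $\mu$ and $\wt\mu$. The two
coordinate projections induce isometries $\iota$ and $\wt\iota$ from
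$\mathsf L^2(\mu)$ and $\mathsf L^2(\wt\mu)$ into $\mathsf L^2(\pi)$.
Define the contraction $J=\wt\iota^{\,*}\iota$ and the number
\[
  \eta=\Bigl(\iint\bigl|R(x,y)-\wt R(\wt x,\wt y)\bigr|^2
  \,\mathrm d\pi(x,\wt x)\,\mathrm d\pi(y,\wt y)\Bigr)^{1/2}.
\]

\begin{proposition}\label{prp:abstract}
We have $\|(\wt\Delta+1)^{-1}J-J(\Delta+1)^{-1}\|\le\eta$ and
\[
  \|(\id-J^*J)(\Delta+1)^{-1/2}\|\le\sqrt\eta,\qquad
  \|(\id-JJ^*)(\wt\Delta+1)^{-1/2}\|\le\sqrt\eta.
\]
Moreover,
$|(1+\lambda_l(\Delta))^{-1}-(1+\lambda_l(\wt\Delta))^{-1}|\le\eta$
whenever both eigenvalues exist.
\end{proposition}

\begin{proof}
Let $G$ be $\Delta^{-1}$ on $\1^\perp$ and zero on the constants. By the
formula for the reproducing kernel, $G$ is the compression to $\1^\perp$
of the integral operator with kernel $-R/2$. The same description holds
for $\iota G\iota^*$ in $\mathsf L^2(\pi)$, so
$\|\iota G\iota^*-\wt\iota\wt G\wt\iota^{\,*}\|\le\eta$. The operator
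$T=\iota(\Delta+1)^{-1}\iota^*$ is the sum of the projection onto the
constants and $\id-(\id+\iota G\iota^*)^{-1}$, and likewise for $\wt T$.
The resolvent identity gives $\|T-\wt T\|\le\eta$, and the min-max
principle gives the eigenvalue bound. The first operator in the statement
is $\wt\iota^{\,*}(\wt T-T)\iota$. Finally, the projection
$O=\id-\wt\iota\,\wt\iota^{\,*}$ satisfies $O\wt T=0$ and
$\id-J^*J=\iota^*O\iota$. Hence
$\|(\id-J^*J)(\Delta+1)^{-1/2}\|^2\le\|OTO\|\le\eta$. The last bound
follows by symmetry.
\end{proof}

\section{Post-critically finite fractals and the renormalisation map}
\label{sec:fractals}

\subsection{The class of fractals}

\begin{definition}\label{def:pcf}
A \emph{pcf fractal} is a compact connected metric space $K$ with
continuous injections $F_1,\dots,F_N\colon K\to K$ and a finite set
$V_0\subset K$, $|V_0|\ge2$, such that the \emph{$m$-cells} $K_w=F_w(K)$,
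$w\in W_m$, have the following properties.
\begin{enumerate}
\item $K=\bigcup_iK_i$, $V_0\subset V_1$, and
  $\max_{w\in W_m}\diam K_w\to0$.
\item $K_w\cap K_{w'}=F_w(V_0)\cap F_{w'}(V_0)$ for distinct
  $w,w'\in W_m$.
\item There is $N_1$ such that, for all $m$, each point lies in at most
  $N_1$ of the $m$-cells.
\end{enumerate}
\end{definition}

Every connected pcf self-similar structure in the sense
of~\cite[Sec.~1.3]{Ki01} with more than one point is of this kind.
For~(3), note that if a point has several addresses, then deleting their
longest common prefix maps them injectively into the finite critical set.
The graphs $G_m$ are connected, and $V_*=\bigcup_mV_m$ is dense in $K$.

\subsection{The renormalisation map}

Let $\cS$ be the space of real quadratic forms on $\R^{V_0}/\R\1$. We fix
a basis and identify forms with symmetric matrices, with the operator
norm and the identity matrix $I$. Let $\cP\subset\cS$ be the open cone of
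positive definite forms. Each $E\in\cS$ can be written uniquely as
$E(u)=\sum_ec_e(E)(\nabla_eu)^2$, where $\nabla_eu=|u(x)-u(y)|$ for
$e=\{x,y\}$, and
\[
  \cD=\{\,E\in\cP\mid c_e(E)\ge0\text{ for all }e\,\}.
\]
\emph{Thompson's metric} on $\cP$ is
$d(E,E')=\min\{\,s\ge0\mid\mathrm e^{-s}E\le E'\le\mathrm e^sE\,\}$. Its
closed balls are compact and convex.

Formulas~\eqref{eq:energy} and~\eqref{eq:Lambda} define
$\Lambda\colon\cP\to\cP$. As a minimum of positive linear functionals,
$\Lambda E(u)$ is monotone, concave and homogeneous of degree one in $E$.
In particular, $\Lambda$ is non-expansive for $d$. As a Schur complement,
$\Lambda$ is a rational map, and it maps $\cD$ into $\cD$. Write $\Tr_V$
for the trace of a form on a subset $V$, obtained by minimising over all
extensions. By Definition~\ref{def:pcf}(2) one can minimise cell by cell,
so
\begin{equation}\label{eq:trace}
  \Tr_{V_l}S_{l+n}E=S_l\Lambda^nE.
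\end{equation}
Differentiating the minimum gives, for $E\in\cP$ and $Z\in\cS$,
\begin{equation}\label{eq:deriv}
  \bigl(D\Lambda^n(E)Z\bigr)(u)=S_nZ(h),
\end{equation}
where $h$ is the $S_nE$-harmonic (that is, minimising) extension of $u$.

Finally, $\Lambda$ extends to a holomorphic self-map of the Siegel domain
$\cH=\cP+\mathrm i\cS$. Indeed, for $Z\in\cH$ the block of $S_1Z$ on
$V_1\setminus V_0$ has positive definite real part and is thus invertible.
The Schur complement satisfies
$\bar u^{\mathsf T}(\Lambda Z)u=\bar h^{\mathsf T}(S_1Z)h$ for an
extension $h$ of $u$, and the right-hand side has positive real part
unless $u$ is constant.

\subsection{Resistances as coordinates}

Let $R_e(E)=\max_u(\nabla_eu)^2/E(u)$ be the effective resistance. For
$E\in\cD$ define
\[
  \zeta(E)=(\log R_e(E))_e\in\R^q,\qquad
  b(E)=(c_e(E)R_e(E))_e\in[0,1]^q.
\]
We use the maximum norm $|\cdot|$ on $\R^q$. For $v\in\R^q$ let
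$v\cdot E\in\cD$ be the form with conductances $\mathrm e^{-v_e}c_e(E)$.

\begin{lemma}\label{lem:coord}
Let $E,E'\in\cD$, $a=\zeta(E')-\zeta(E)$ and $v\in\R^q$. Then
\begin{gather}
  |a|\le d(E,E')\le|a|+\log q,\label{eq:coord1}\\
  d(v\cdot E,E')\le|v-a|+C(1+|a|)\,|b(E)-b(E')|,\label{eq:coord2}
\end{gather}
where $C$ depends only on $q$.
\end{lemma}

\begin{proof}
The first inequality is clear. The second follows from
$E(u)\le\sum_e(\nabla_eu)^2/R_e(E)\le qE(u)$. Next,
$d(v\cdot E,a\cdot E)\le|v-a|$. The forms $a\cdot E$ and $E'$ have the
conductances $b_e(E)/R_e(E')$ and $b_e(E')/R_e(E')$. Hence
$|(a\cdot E)(u)-E'(u)|\le\beta E'(u)$ with $\beta=q|b(E)-b(E')|$. If
$\beta\le1/2$, this gives $d(a\cdot E,E')\le2\beta$. Otherwise we use
$d(a\cdot E,E')\le2|a|+\log q$.
\end{proof}

\section{Proof of the resistance asymptotics}\label{sec:core}

The proof has two parts. We first construct a non-oscillating curve of
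networks which is an orbit of $\Lambda$ up to summable errors. It takes
the place of the missing eigenform. We then use the curve as a moving
frame and show that every true orbit becomes periodic in this frame.

\subsection{Definable functions}

\emph{Definable} means first-order definable, with real parameters, in
the ordered field $\R$ with the exponential function. This structure is
o-minimal by Wilkie's theorem~\cite{Wi96}: each definable subset of $\R$
is a finite union of points and intervals. We use the following
consequences~\cite{vdD98}.
\begin{itemize}
\item A definable family of non-empty sets has a definable selection.
\item A definable function on a half-line is eventually $C^1$ and
  monotone, and so has a limit in $[-\infty,\infty]$. Derivatives of
  definable functions are definable.
\item In a definable family of functions of one variable, the number of
  intervals of monotonicity is bounded. A uniformly bounded family
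  therefore has uniformly bounded total variation.
\end{itemize}
All maps in Section~\ref{sec:fractals}, and all $L_k$, are definable.
L'H\^opital's rule shows that a definable function $h=O(L_k)$ satisfies,
for some constant $\chi$,
\begin{equation}\label{eq:hopital}
  h=\chi L_k+o(L_k),\qquad h(t+1)-h(t)=\chi L_k'(t)+o(L_k'(t)).
\end{equation}
Here $L_k'=1/(L_0\cdots L_{k-1})$. Note that $t^{-2}=o(L_k')$ and
$L_k(t+1)-L_k(t)=L_k'(t)+O(t^{-2})$ for all $k$.

\subsection{An approximate orbit}

A \emph{curve} is a definable map $Z\colon(t_0,\infty)\to\cD$; we increase
$t_0$ whenever convenient. Its \emph{defect} is the function
$d(\Lambda Z(t),Z(t+1))$. It has \emph{type} $(\chi_0,\dots,\chi_k)$,
where $\chi_j\in\R^q$, if $\zeta(Z)=\sum_{j\le k}\chi_jL_j+o(L_k)$. In
this case put $v(t)=\sum_{j\le k}\chi_jL_j'(t)$.
Applying~\eqref{eq:hopital} to the remainder and to $b(Z)$, we obtain
from~\eqref{eq:coord2}
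\begin{equation}\label{eq:shift}
  d\bigl(v(t)\cdot Z(t),Z(t+1)\bigr)
  +d\bigl((-v(t))\cdot Z(t+1),Z(t)\bigr)=o(L_k').
\end{equation}

\begin{proposition}\label{prp:curve}
There is a curve $Y$ with
$\sum_{n>t_0}d(\Lambda Y(n),Y(n+1))<\infty$ and
$\zeta(Y)=\sum_{j\le k}\chi_jL_j+O(1)$, for some $k\le q$ and
$\chi_0,\dots,\chi_k\in\R^q$.
\end{proposition}

We alternate between the next two lemmas. A third one shows that the
procedure stops.

\begin{lemma}\label{lem:A}
If a curve of type $(\chi_0,\dots,\chi_k)$ has defect $O(L_k')$, then for
some $\wt\chi_k$ there is a curve of type
$(\chi_0,\dots,\chi_{k-1},\wt\chi_k)$ with defect $o(L_k')$.
\end{lemma}

\begin{proof}
Let the given curve $Y$ have defect at most $(A-1)L_k'$, with $A>1$. The
set $\cB_t=\{\,E\in\cD\mid d(E,Y(t))\le AL_k(t)\,\}$ is compact and convex.
With $y=\sum_{j<k}\chi_jL_j$ define
\[
  a_t(E)=y'(t)+\frac{L_k'(t)}{L_k(t)}\bigl(\zeta(E)-y(t+1)\bigr),\qquad
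  \Gamma_t(E)=(-a_t(\Lambda E))\cdot\Lambda E.
\]
Each $\Gamma_t\colon\cD\to\cD$ is continuous.

Consider any curve $E(t)\in\cB_t$, and define $Z$ by
$Z(t+1)=\Lambda E(t)$. Since $\Lambda$ is non-expansive,
\[
  d(Z(t),Y(t))\le AL_k(t-1)+(A-1)L_k'(t-1)=AL_k(t)-(1+o(1))L_k'(t).
\]
By~\eqref{eq:coord1} and~\eqref{eq:hopital}, $Z$ has a type
$(\chi_0,\dots,\chi_{k-1},\wt\chi_k)$. Then
$a_t(Z(t+1))=y'(t)+\wt\chi_kL_k'(t)+o(L_k')$, and~\eqref{eq:shift} gives
\begin{equation}\label{eq:back}
  d\bigl(\Gamma_t(E(t)),Z(t)\bigr)=o(L_k').
\end{equation}
The last two displays show that $\Gamma_t(E(t))\in\cB_t$ for large $t$.

It follows that $\Gamma_t(\cB_t)\subset\cB_t$ for all large $t$. Otherwise
the inclusion would fail on a half-line, and a definable selection of
counterexamples would contradict what we just proved. By Brouwer's
theorem we can now select a curve $E(t)\in\cB_t$ with
$\Gamma_t(E(t))=E(t)$. The associated curve $Z$ has defect
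$d(\Lambda Z(t),\Lambda E(t))\le d(Z(t),E(t))=o(L_k')$
by~\eqref{eq:back}.
\end{proof}

For the next two lemmas, \emph{fix a curve $Z$ of type
$(\chi_0,\dots,\chi_k)$ with defect $o(L_k')$}. We treat the quantities
$\mathrm e^{L_j(t)}$ as independent variables. For
$\tau=(\tau_0,\dots,\tau_k)\in(0,\infty)^{k+1}$ let
$\vartheta_j(\tau)=1/(\tau_1\cdots\tau_j)$, with $\vartheta_0=1$, and
\[
  z(\tau)=\sum_{j=0}^k\chi_j\log\tau_j,\qquad
  \bar v(\tau)=\chi_0+\log\Bigl(1+\sum_{j=1}^k\chi_j\vartheta_j(\tau)\Bigr),
\]
where the last logarithm is taken in each component. For $\eps>0$ and
$M\ge1$, let $\Sol(\tau,\eps,M)$ be the statement that $\bar v(\tau)$ is
defined and that some $E\in\cD$, called a \emph{witness}, satisfies
\[
  |\zeta(E)-z(\tau)|\le\log M,\qquad
  d(\Lambda E,\bar v(\tau)\cdot E)\le\log(1+\eps\vartheta_k(\tau)).
\]
On the \emph{standard path} $\tau_j(t)=\mathrm e^{L_j(t)}$ we have
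$\vartheta_j=L_j'$, $z=\sum_j\chi_jL_j$ and $\bar v=v+O(t^{-2})$.

Suppose $E(t)$ are witnesses along some path $\tau(t)$, and put
$\omega(t)=(\zeta(E(t))-z(\tau(t)),\,b(E(t)))$. By~\eqref{eq:coord2},
\begin{multline}\label{eq:defect}
  d(\Lambda E(t),E(t+1))\le\eps\vartheta_k(\tau(t))
  +\bigl|z(\tau(t+1))-z(\tau(t))-\bar v(\tau(t))\bigr|\\
  +C|\omega(t+1)-\omega(t)|,
\end{multline}
where $C$ depends only on $q$ and on a bound for the increments of
$\zeta(E(t))$. On the standard path the middle term is $O(t^{-2})$.

We say that a statement holds \emph{for $x_1\gg\dots\gg x_l\gg1$} if, for
some $\Theta$, it holds whenever $x_l\ge\Theta$ and
$x_i\ge x_{i+1}^\Theta$ for all $i<l$. A finite sum of monomials in
$x_1,\dots,x_l$ with real exponents has, in this sense, the sign of its
lexicographically leading non-zero coefficient. By the Tarski--Seidenberg
theorem, $\Sol$ is a Boolean combination of sign conditions on
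polynomials in $\tau$, $\mathrm e^{z(\tau)}$, $\eps$ and $M$. These
polynomials are finite sums
\begin{equation}\label{eq:poly}
  \sum_{\alpha\in\R^{k+1}}g_\alpha(\eps,M)\,\tau^\alpha,\qquad
  g_\alpha\in\R[\eps,M].
\end{equation}
Hence the set
\[
  \Sigma=\{\,(\eps,M)\mid\Sol(\tau,\eps,M)\text{ holds for }
  \tau_0\gg\dots\gg\tau_k\gg1\,\}
\]
is semi-algebraic. It has two further properties.
\begin{enumerate}
\item[(S1)] \emph{For each $\eps>0$ there is $M$ with $(\eps,M)\in\Sigma$.}
  For fixed $\eps$, the truth value of $\Sol$ is constant for
  $\tau_0\gg\dots\gg\tau_k\gg M\gg1$, say with constant $\Theta$. For large
  $t$ the point $(\tau(t),\tau_k(t)^{1/\Theta})$ on the standard path lies
  in this region, and $Z(t)$ is a witness there by~\eqref{eq:shift}. So
  $(\eps,\Theta)\in\Sigma$.
\item[(S2)] \emph{Let $\beta,\gamma\ge0$ and $A\ge1$. Then
  $\Sol(\tau(t),L_k(t)^{-\gamma},AL_k(t)^\beta)$ holds on the standard
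  path for all large $t$ if and only if $(s^{-\gamma},As^\beta)\in\Sigma$
  for all large $s$.} By~\eqref{eq:poly}, the statement
  $\Sol(\tau,s^{-\gamma},As^\beta)$ has a constant truth value for
  $\tau_0\gg\dots\gg\tau_k\gg s\gg1$. Each of the two conditions says that
  it is true there.
\end{enumerate}

\begin{lemma}\label{lem:B}
At least one of the following holds.
\begin{enumerate}
\item There is a curve $Y$ with summable defect and
  $\zeta(Y)=\sum_{j\le k}\chi_jL_j+O(1)$.
\item For some $\chi_{k+1}\ne0$ there is a curve of type
  $(\chi_0,\dots,\chi_{k+1})$ with defect $o(L_{k+1}')$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $M(\eps)=\inf\{\,M\ge1\mid(\eps,M)\in\Sigma\,\}$ is finite
by~(S1), and it is semi-algebraic. Hence $M(\eps)\sim c\eps^{-\beta_0}$ as
$\eps\to0$, with $c>0$ and $\beta_0\ge0$. Clearly $(\eps,M)\in\Sigma$
whenever $M>M(\eps)$.

Suppose $\beta_0=0$. By~(S2) we can select a curve of witnesses for
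$\Sol(\tau(t),L_k^{-2},A)$, with a constant $A$. In~\eqref{eq:defect} the
first term is $L_k'/L_k^2$, and $\omega$ is bounded and definable. All
three terms are summable, so~(1) holds.

Suppose $\beta_0>0$. By~(S2) we can select a curve of witnesses for
$\Sol(\tau(t),L_k^{-1},L_k^{\beta_0+1})$. Now $\omega=O(L_{k+1})$.
By~\eqref{eq:hopital} and~\eqref{eq:defect}, this curve has a type
extending $(\chi_0,\dots,\chi_k)$ by one vector, and its defect is
$O(L_{k+1}')$. Lemma~\ref{lem:A} gives a curve of some type
$(\chi_0,\dots,\chi_{k+1})$ with defect $o(L_{k+1}')=o(L_k'/L_k)$. If
$\chi_{k+1}$ were zero, then by~\eqref{eq:shift} this curve would
eventually consist of witnesses for
$\Sol(\tau(t),L_k^{-1},L_k^{\beta_0/2})$. Then~(S2) would give
$M(1/s)\le s^{\beta_0/2}$ for large $s$, which is false.
\end{proof}

\begin{lemma}\label{lem:C}
If $\chi_1,\dots,\chi_k$ are all non-zero, then they are linearly
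independent.
\end{lemma}

\begin{proof}
Otherwise $\sum_{j=i}^kc_j\chi_j=0$ with $c_i=1$ and $1\le i<k$. We
construct two approximate orbits which start close to each other and
separate. By~(S1) there are $M$ and a definable selection $E(\tau)$ of
witnesses for $\Sol(\tau,1,M)$ on a region $\tau_0\gg\dots\gg\tau_k\gg1$.

Fix $s>1$ and let $m$ be a large integer. Let $\tau(t)$ be the standard
path, and define a second path for $t\ge m$ by
\[
  \wt\tau_j(t)=\tau_j(t)\quad(j<i),\qquad
  \wt\tau_j(t)=s^{c_j}\tau_j(m)\quad(j\ge i).
\]
Both paths lie in the region if $m$ is large. Let $n$ be the first integer
with $L_{i-1}(n)\ge sL_{i-1}(m)$. As $m\to\infty$,
\begin{equation}\label{eq:window}
  L_i(n)-L_i(m)\to\log s,\qquad L_j(n)-L_j(m)\to0\quad(j>i).
\end{equation}

We sum~\eqref{eq:defect} over the integers $m\le t<n$ for each path. The
terms with $\omega$ are bounded by the total variation of a member of a
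bounded definable family with parameters $m$ and $s$. For the standard
path, the other terms sum to $o(1)$ by~\eqref{eq:window}, because $k>i$.
For the second path they are $O(t^{-2}+\vartheta_i(\wt\tau(t)))$, because
$\vartheta_j\le\vartheta_i$ for $j\ge i$. Moreover,
\[
  \sum_{t=m}^{n-1}\vartheta_i(\wt\tau(t))
  =\sum_{t=m}^{n-1}\frac{L_{i-1}'(t)}{sL_{i-1}(m)}\le2
\]
for large $m$. Since $\Lambda$ is non-expansive, we conclude that
\[
  d\bigl(\Lambda^{n-m}E(\tau(m)),E(\tau(n))\bigr)
  +d\bigl(\Lambda^{n-m}E(\wt\tau(m)),E(\wt\tau(n))\bigr)\le C
\]
for $m\ge m(s)$, with $C$ independent of $s$.

The linear relation means that $z(\wt\tau(m))=z(\tau(m))$. So the two
starting forms are at distance at most $2\log M+\log q$,
by~\eqref{eq:coord1}. Using non-expansiveness and~\eqref{eq:coord1} again,
we find $|z(\tau(n))-z(\wt\tau(n))|\le C+4\log M+\log q$. However,
\[
  z(\tau(n))-z(\wt\tau(n))=\sum_{j\ge i}\chi_j\bigl(L_j(n)-L_j(m)\bigr)
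  \to\chi_i\log s.
\]
As $s$ is arbitrary, $\chi_i=0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:curve}]
A constant curve has type $(0)$ and defect $O(1)$. Lemma~\ref{lem:A} gives
a curve of some type $(\chi_0)$ with defect $o(L_0')$. Now apply
Lemma~\ref{lem:B} repeatedly. By Lemma~\ref{lem:C}, its second alternative
can be used at most $q$ times.
\end{proof}

\subsection{Limit maps in the moving frame}

Fix the curve $Y$ of Proposition~\ref{prp:curve}, and denote its defect by
$\eps(t)$. Put
\[
  \alpha_t(X)=Y(t)^{1/2}XY(t)^{1/2},\qquad
  \Lambda_{m,n}=\alpha_n^{-1}\Lambda^{n-m}\alpha_m.
\]
Each $\alpha_t$ is an isometry of $\cP$ and an automorphism of $\cH$. The
matrix $C_t=\Lambda_{t,t+1}(I)$ has distance $\eps(t)$ from $I$. We remove
this error by setting
\[
  \Phi_t(X)=C_t^{-1/2}\Lambda_{t,t+1}(X)C_t^{-1/2},\qquad
  \Phi_{m,n}=\Phi_{n-1}\circ\dots\circ\Phi_m.
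\]
The maps $\Phi_t$ fix $I$ and are non-expansive, so they preserve each
ball in $\cP$ centred at $I$. On such a ball they differ from
$\Lambda_{t,t+1}$ by $O(\eps(t))$. Hence, locally uniformly in $X\in\cP$,
\begin{equation}\label{eq:close}
  \sup_{n\ge m}d(\Phi_{m,n}X,\Lambda_{m,n}X)\to0\qquad(m\to\infty).
\end{equation}

The Cayley transform maps $\cH$ onto the open unit ball of complex
symmetric matrices, and $I$ to $0$. By the Schwarz lemma and Montel's
theorem, the holomorphic self-maps of $\cH$ fixing $I$ form a compact
metrisable semigroup under locally uniform convergence. It contains all
$\Phi_{m,n}$. A \emph{limit map} is a limit of maps $\Phi_{m_i,m_i'}$ with
$m_i'\ge m_i\to\infty$. The identity is a limit map. So is
$\Phi_\infty=\lim_t\Phi_t$, which exists because the Taylor coefficients
of $\Phi_t$ at $I$ are bounded and definable in $t$.

A limit map $\Psi$ restricts to a monotone homogeneous self-map of $\cP$.
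Its derivative $D\Psi:=D\Psi(I)$ is therefore order preserving and fixes
$I$. Thus $D\Psi$ maps $\cP$ into $\cP$ and is a contraction of $\cS$.

By a diagonal argument, choose $n_1<n_2<\cdots$ such that the iterated
limit $\Pi=\lim_i\lim_j\Phi_{n_i,n_j}$ exists. After thinning out the
sequence we have
\begin{equation}\label{eq:Pi}
  \Phi_{n_i,n_j}\to\Pi\quad\text{as $i\to\infty$, uniformly in $j>i$}.
\end{equation}
Then $\Pi\circ\Pi=\Pi$. Put $\cM=\Pi(\cP)$, $P=D\Pi$ and $\cN=P(\cS)$, so
that $P$ is a projection onto $\cN$. The next lemma will show that $\cM$
is preserved by \emph{all} limit maps.

\begin{lemma}\label{lem:linear}
Let $A(t)$ be a definable family of complex square matrices whose products
$A_{m,n}=A(n-1)\cdots A(m)$ are uniformly bounded. Suppose that
$B_0=\lim_i\lim_jA_{n_i,n_j}$ is idempotent, and let
$B=\lim_iA_{m_i,m_i'}$ with $m_i'\ge m_i\to\infty$. Then $B$ maps
$\ran B_0$ onto itself, with determinant of modulus one.
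\end{lemma}

\begin{proof}
Select unitary matrices $U(t)$ definably such that $T(t)=U(t)^*A(t)U(t)$
is upper triangular, with diagonal entries
$|\lambda_1(t)|\ge|\lambda_2(t)|\ge\cdots$. Being bounded and definable,
$U$ has finite total variation and a limit $U_\infty$. Thus $T(n)$ is a
summable perturbation of $U(n+1)^*A(n)U(n)$, whose products
$U(n)^*A_{m,n}U(m)$ are bounded. Expanding the products gives
$\sup_{n\ge m}\|T_{m,n}-U_\infty^*A_{m,n}U_\infty\|\to0$. In the basis
given by $U_\infty$, both $B$ and $B_0$ are therefore upper triangular,
and their diagonals can be computed from the bounded products $T_{m,n}$.

Each $|\lambda_l(t)|-1$ eventually has constant sign. So either
$\sum_n\bigl|1-|\lambda_l(n)|\bigr|<\infty$, or
$\prod_{n\ge m}|\lambda_l(n)|=0$ for all $m$. By the ordering, the first
case occurs exactly for $l\le s$, for some $s$. The first $s$ diagonal
entries of $B$ and of $B_0$ have modulus one, and the other diagonal
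entries of $B_0$ vanish. Both matrices thus map $\C^s\times\{0\}$ onto
itself. The idempotent $B_0$ has rank $s$, so this subspace is its range.
\end{proof}

\begin{proposition}\label{prp:retract}
The map $P\colon\cM\to\cN\cap\cP$ is a bijection with inverse $\Pi$. For
every limit map $\Psi$, the restriction $T_\Psi=D\Psi|_{\cN}$ is a linear
isometry of $\cN$ onto itself, and
\begin{equation}\label{eq:conj}
  \Psi(\cM)\subset\cM,\qquad P\Psi X=T_\Psi PX\quad(X\in\cM).
\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:linear} to $D\Phi_t(I)$. It shows that $T_\Psi$ is a
volume preserving contraction of $\cN$, hence an isometry.

A holomorphic map $\Phi$ fixing $I$ acts by composition on the $l$-jets
at $I$ of holomorphic functions. Let $\Phi_*$ be the transposed linear
map, so that $(\Phi\Psi)_*=\Phi_*\Psi_*$. The matrices $(\Phi_t)_*$ are
definable in $t$, and their products are bounded by Cauchy's estimates.
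Lemma~\ref{lem:linear} gives $\Pi_*\Psi_*\Pi_*=\Psi_*\Pi_*$ for every $l$.
Hence $\Pi\Psi\Pi=\Psi\Pi$, and so $\Psi(\cM)\subset\cM$.

A form $X$ lies in $\cP$ if and only if $\|cI-X\|<c$ for some $c$. As
$T_\Psi$ is an isometry fixing $I$, its inverse preserves $\cN\cap\cP$.
Therefore $T_\Psi^{-1}P\Psi\Pi$ is a holomorphic self-map of the domain
$(\cN\cap\cP)+\mathrm i\cN$. It fixes $I$, and its derivative there is the
identity. In linear coordinates of the form $X\mapsto X(u)$, the domain
lies in a product of half-planes, so it is biholomorphic to a bounded
domain. By Cartan's uniqueness theorem the self-map is the identity:
\begin{equation}\label{eq:cartan}
  P\Psi\Pi=T_\Psi\quad\text{and in particular}\quad P\Pi=\id
  \qquad\text{on }\cN\cap\cP.
\end{equation}

Let $Z\in\cP$ be close to $I$, and put $X=\Pi Z$ and $X'=\Pi PX$. Both are
fixed by $\Pi$ and close to $I$, and $PX=PX'$ by~\eqref{eq:cartan}. Since
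$\Pi-P$ has derivative zero at $I$,
\[
  \|X-X'\|=\|(\Pi-P)X-(\Pi-P)X'\|\le\tfrac12\|X-X'\|.
\]
So $\Pi P\Pi=\Pi$ near $I$, and on all of $\cP$ by analyticity. This proves
the first assertion. Inserting $X=\Pi PX$ into $P\Psi X$ and
using~\eqref{eq:cartan} gives~\eqref{eq:conj}.
\end{proof}

\subsection{The Markov property in the limit}

So far, an orbit could still rotate forever in $\cM$, possibly very
slowly. We exclude this by finding a polyhedral cone which all $T_\Psi$
preserve. For $E\in\cP$ let
\[
  \kappa(E)=\sup\{\,E(|u|)/E(u)\mid u\in\R^{V_0}\text{ non-constant}\,\}\ge1.
\]
Then $\kappa=1$ on $\cD$, and $\log\kappa$ is $2$-Lipschitz for $d$. Taking
the absolute value of a harmonic extension shows that
$\kappa(\Lambda E)\le\kappa(E)$.

Write $\|u\|_t=Y(t)(u)^{1/2}$. For $\emptyset\ne A\subsetneq V_0$, the unit
vectors $Y(t)^{1/2}\1_A/\|\1_A\|_t$ are definable in $t$, so they converge
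to a vector $\xi_A$. Define the closed polyhedral cone
\[
  \cC=\{\,X\in\cS\mid X(\xi_A,\xi_B)\le0
  \text{ for all disjoint non-empty }A,B\subset V_0\,\}.
\]

\begin{lemma}\label{lem:cone}
All forms in $\cC$ are non-negative. For $X\in\cP$ the following are
equivalent:
\[
  \text{\upshape(a)}\ X\in\cC,\qquad
  \text{\upshape(b)}\ \lim_n\kappa(\alpha_nX)=1,\qquad
  \text{\upshape(c)}\ \liminf_n\kappa(\alpha_nX)=1.
\]
In particular, $I\in\cC$, and every limit map sends $\cC\cap\cP$ into
itself.
\end{lemma}

\begin{proof}
Let $X\in\cC$. For disjoint $A$ and $B$ we have
$\alpha_nX(\1_A,\1_B)\le o(1)\|\1_A\|_n\|\1_B\|_n$. Replacing $B$ by its
complement gives $\alpha_nX(\1_A,\1_B)\ge-o(1)\|\1_A\|_n\|\1_B\|_n$ for
$A\subset B$. A function $u$ with $\min u=0$ is a sum of at most $N_0$
terms $a_l\1_{A_l}$, where $a_l>0$ and the $A_l$ are its nested superlevel
sets. Each term is a normal contraction of $u$, and $Y(n)\in\cD$, so
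$a_l\|\1_{A_l}\|_n\le\|u\|_n$. Expanding $u-\min u$, and then $u_+$ and
$u_-$, we obtain uniformly in $u\in\R^{V_0}$
\[
  \alpha_nX(u)\ge-o(1)\|u\|_n^2,\qquad
  \alpha_nX(|u|)-\alpha_nX(u)=4\,\alpha_nX(u_+,u_-)\le o(1)\|u\|_n^2.
\]
The first inequality gives $X\ge0$. The second shows that~(a)
implies~(b). To deduce~(a) from~(c), test $\kappa$ with
$u=\1_A/\|\1_A\|_n-\1_B/\|\1_B\|_n$. The last assertion follows from
$\kappa(\alpha_n\Lambda_{m,n}X)\le\kappa(\alpha_mX)$
and~\eqref{eq:close}.
\end{proof}

The next step uses the structure of $\Lambda$ as a minimum over cells.

\begin{lemma}\label{lem:key}
Let $X\in\cM$ and $X'\in\cC\cap\cP$. If $PX=PX'$, then $X\in\cC$.
\end{lemma}

\begin{proof}
Fix $s\in\N$, and let $m_0<\dots<m_s=n$ be consecutive terms of the
sequence in~\eqref{eq:Pi}. Below, $o(1)$ refers to $m_0\to\infty$ with $s$
fixed. Constants $C$ and those in $O(\cdot)$ depend only on $X$ and $X'$.
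All estimates are uniform in the functions involved. For $Z\in\cS$ and a
function $h$ whose domain contains $V^j:=V_{n-m_j}$, put
\[
  Z_j[h]=\bigl(S_{n-m_j}\alpha_{m_j}Z\bigr)(h|_{V^j}).
\]
Here $V^0\supset\dots\supset V^s=V_0$, and $|Z_j[h]|\le\|Z\|I_j[h]$.
By~\eqref{eq:trace}, \eqref{eq:close} and~\eqref{eq:Pi}, and since $\Pi$
fixes $I$ and $X$,
\begin{equation}\label{eq:key1}
  \Tr_{V^l}Z_j=(\Lambda_{m_j,m_l}Z)_l=(1+o(1))Z_l
  \qquad(j\le l,\ Z\in\{I,X\}).
\end{equation}
Let $H_jh$ be the $I_j$-harmonic extension of $h|_{V^{j+1}}$ to $V^j$. The
smooth concave maps $\Lambda_{m_j,m_{j+1}}$ converge to the smooth map
$\Pi$ on $\cP$, so their derivatives at $I$ converge to $P$.
Applying~\eqref{eq:deriv} in each cell, we get for fixed $Z\in\cS$
\begin{equation}\label{eq:key2}
  Z_j[H_jh]=\bigl(D\Lambda_{m_j,m_{j+1}}(I)Z\bigr)_{j+1}[h]
  =(PZ)_{j+1}[h]+o(1)I_{j+1}[h].
\end{equation}

Let $u\in\R^{V_0}$ satisfy $\alpha_nX(u)=1$. Let $f$ be its $X_0$-harmonic
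extension to $V^0$, and let $g=|f|$. By~\eqref{eq:key1},
$X_j[f]=1+o(1)$ for all $j$. Since $Y(m_j)\in\cD$, this gives
$I_j[g]\le I_j[f]\le C$. For $h\in\{f,g\}$, orthogonality
and~\eqref{eq:key1} yield
\[
  I_j[h-H_jh]=I_j[h]-I_j[H_jh]=I_j[h]-I_{j+1}[h]+o(1).
\]
The sum over $j$ telescopes. Hence there is one index $j<s$ such that
$I_j[h-H_jh]\le C/s+o(1)$ for both $h=f$ and $h=g$. For this $j$, and for
$Z\in\{X,X'\}$, the Cauchy--Schwarz inequality and~\eqref{eq:key2} give
\[
  Z_j[h]=(PZ)_{j+1}[h]+O(s^{-1/2})+o(1).
\]
As $PX=PX'$, we conclude that $|X_j[h]-X'_j[h]|\le\delta$ for
$h\in\{f,g\}$, where $\delta=Cs^{-1/2}+o(1)$. Moreover,
$X'_j[g]\le X'_j[f]+o(1)$ by Lemma~\ref{lem:cone}. Together
with~\eqref{eq:key1} this gives
\begin{align*}
  \alpha_nX(|u|)=X_s[g]&\le X_j[g]+o(1)\le X'_j[g]+\delta+o(1)\\
  &\le X'_j[f]+\delta+o(1)\le X_j[f]+2\delta+o(1)=1+2\delta+o(1).
\end{align*}
Thus $\limsup_i\kappa(\alpha_{n_i}X)\le1+2Cs^{-1/2}$ for every $s$, and
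$X\in\cC$ by Lemma~\ref{lem:cone}.
\end{proof}

\subsection{Convergence of all orbits}

\begin{proof}[Proof of Theorem~\ref{thm:res}]
The cone $P\cC$ is polyhedral, as a linear image of a polyhedral cone. It
is pointed, because it consists of non-negative forms. Let $\mathsf G$ be
the group of linear isometries of its span which map $P\cC$ onto itself.
An element of $\mathsf G$ is determined by the way it permutes the finitely
many unit vectors on extreme rays. So $p=|\mathsf G|$ is finite.

We claim that every $T_\Psi$ restricts to an element of $\mathsf G$. Let
$X'\in\cC\cap\cP$ and $X=\Pi PX'$. Then $X\in\cM$ and $PX=PX'$, so
$X\in\cC$ by Lemma~\ref{lem:key}. By~\eqref{eq:conj} and
Lemma~\ref{lem:cone},
\[
  T_\Psi PX'=P\Psi X\in P\cC.
\]
Since $I\in\cC$, the set $\cC\cap\cP$ is dense in $\cC$, and hence
$T_\Psi(P\cC)\subset P\cC$. An isometry of a compact set into itself is
onto. Applied to the part of $P\cC$ in the closed unit ball, this proves
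the claim.

Now let $E\in\cD$ and $X_n=\alpha_n^{-1}\Lambda^nE$, so that
$X_n=\Lambda_{m,n}X_m$. The distance $d(X_n,I)$ is bounded, because the
defect of $Y$ is summable. Let $\Omega\subset\cP$ be the set of limit
points of $(X_n)$, and let $X$ be a limit point of $(X_{n_i})$. Then
$X\in\cM$ by~\eqref{eq:close} and~\eqref{eq:Pi}. Also $X\in\cC$ by
Lemma~\ref{lem:cone}, since $\kappa(\alpha_nX_n)=1$. By compactness
and~\eqref{eq:close}, every point of $\Omega$ equals $\Psi X$ for some
limit map $\Psi$. Proposition~\ref{prp:retract} therefore shows that
$\Omega$ is contained in the finite set $\Pi(\mathsf GPX)$, and that
$\Phi_\infty^p$ fixes each point of this set. It follows that
$d(X_{n+p},X_n)\to0$. As $\Omega$ is finite, $(X_n)$ converges in each
residue class modulo $p$.

For $e=\{x,y\}$, let $\delta_e$ be the vector representing the functional
$u\mapsto u(x)-u(y)$. Let $\eta_e(t)$ be the unit vector in the direction
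$Y(t)^{-1/2}\delta_e$. Then
\[
  R_n(x,y)=R_e(\Lambda^nE)
  =R_e(Y(n))\,\langle\eta_e(n),X_n^{-1}\eta_e(n)\rangle.
\]
Put $\sigma_e=\exp\sum_{j\le k}\chi_{j,e}L_j$, which has the form stated
in the theorem. The functions $\eta_e$ and $\log(R_e(Y)/\sigma_e)$ are
bounded and definable, so they converge. This completes the proof.
\end{proof}

\section{Proof of the convergence and existence results}\label{sec:conv}

\subsection{Norm resolvent convergence}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Let $r_+=\max_ir_i$ and fix $\theta\in(r_+/\rho,1)$. Since
$\sigma_{m+1}/\sigma_m\to\rho$, we have
$r_+^l\sigma_{m-l}\le C\theta^l\sigma_m$ for $0\le l\le m$. For $w\in W_l$
and $x,y\in V_0$, deleting the edges of all other cells gives
\[
  R_m(F_wx,F_wy)\le r_wR_{m-l}(x,y)\le C\theta^l\sigma_m
\]
by Theorem~\ref{thm:res}. Each point of $F_w(V_1)$ is joined to $F_w(V_0)$
through at most $N$ cells of level $l+1$. Summing a geometric series, we
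obtain
\begin{equation}\label{eq:equi}
  \sigma_m^{-1}R_m(x,y)\le C\theta^l
  \qquad(x,y\in V_m\cap K_w,\ w\in W_l,\ l\le m).
\end{equation}

Define $Q_m$ from $R_m$ as in~\eqref{eq:dual}. For a charge $\nu$ on $V_l$
and $n\le l\le m$, Thomson's principle gives
\begin{equation}\label{eq:thomson}
  Q_m(\nu)=\min\Bigl\{\,\sum_{w\in W_n}r_wQ_{m-n}(\nu_w)\Bigm|
  \sum_{w\in W_n}(F_w)_*\nu_w=\nu\,\Bigr\},
\end{equation}
where the $\nu_w$ are charges on $V_{l-n}$. The minimiser comes from the
electrical current in the network $\Tr_{V_l}\cE_m$, and this current is at
most $\|\nu\|_1$ on each edge. So the minimum can be restricted to a
compact set independent of $m$.

Take $n=l$. By Theorem~\ref{thm:res}, $\sigma_m^{-1}Q_{m-l}$ converges on
charges on $V_0$ as $m\to\infty$ in the class $j$. Hence
$\sigma_m^{-1}R_m$ converges on each $V_l$, to a pseudo-metric $R^{(j)}$ on
$V_*$. Sufficiently close points of $K$ lie in intersecting $l$-cells, so
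$R^{(j)}$ extends continuously to $K$ by~\eqref{eq:equi}. The same bound,
applied to nearby points of $V_l$, makes the convergence uniform. By the
choice of $\sigma_m$, the limit does not vanish on $V_0\times V_0$.

Any two forms in $\cD$ are comparable, so the zero set of $R^{(j)}$ does
not depend on $E$. By~\eqref{eq:trace}, replacing $E$ by $\Lambda E$ turns
$R^{(j)}$ into $\rho R^{(j+1)}$. So the zero set does not depend on $j$
either.

Given finitely many distinct points of $\wh K$, approximate
representatives of them by points of $V_m$, and take the traces of
$\sigma_m\cE_m$ on these points. The resistances of these networks have
positive limits. By~\eqref{eq:coord1}, which holds on any finite set, a
subsequence converges to a connected network. Thus $R^{(j)}$ is a
resistance metric on $\wh K$.

For $u\in C(K)$ define $\cE^{(j)}(u)$ by~\eqref{eq:dual}. By continuity it
suffices to use charges on $V_*$. A finite value forces $u$ to descend to
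$\wh K$, so this is the energy form of $R^{(j)}$, extended by $\infty$.
Passing to the limit in~\eqref{eq:thomson} with $n=1$ gives
\[
  Q^{(j+1)}(\nu)=\rho^{-1}\min\Bigl\{\,\sum_ir_iQ^{(j)}(\nu_i)\Bigm|
  \sum_i(F_i)_*\nu_i=\nu\,\Bigr\}.
\]
Inserting this into~\eqref{eq:dual} yields~\eqref{eq:selfsim}. Suppose $u$
and $v$ have finite energy and $u$ is constant near the support of $v$. On
each sufficiently small cell one of them is constant. Iterating and
polarising~\eqref{eq:selfsim} gives $\cE^{(j)}(u,v)=0$, which is strong
locality.

(2) Since $\mu_m\to\mu$ weakly, there are couplings of $\mu_m$ and $\mu$
under which the distance in $K$ between the two coordinates tends to zero
in probability. Project the second coordinate to $\wh K$, and apply
Proposition~\ref{prp:abstract} to $(V_m,\sigma_m^{-1}R_m,\mu_m)$ and
$(\wh K,R^{(j)},\wh\mu)$. By~(1), the numbers $\eta$ tend to zero. The
space $\wh K$ is connected and is not a point, so $\wt\Delta$ has
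infinitely many eigenvalues.

(3) Let $E$ be an eigenform. Then its eigenvalue is $\rho^{-1}$, and
$\sigma_m=\rho^m$ for large $m$. Distinct points $x,y\in K$ lie in disjoint
cells $K_w$ and $K_{w'}$ of some level $l$. The harmonic extension of
$\1_{F_w(V_0)}$ from $V_l$ to $V_m$ equals $1$ in $K_w$ and $0$ in
$K_{w'}$, and its energy $\rho^m\cE_m$ does not depend on $m$. Hence
$R^{(j)}(x,y)>0$.

Conversely, let $\wh K=K$. By~(1) and~\eqref{eq:coord1}, the forms
$\sigma_m\Lambda^mE$ converge in each class $j$ to some $E^{(j)}\in\cD$,
and $\rho\Lambda E^{(j)}=E^{(j+1)}$. We finish with the familiar averaging
argument, cf.~\cite{KZ92}. By concavity, $\bar E=\sum_jE^{(j)}$ satisfies
$\rho\Lambda\bar E\ge\bar E$. The sequence $(\rho\Lambda)^n\bar E$ is thus
increasing, and it is bounded because $\bar E\le CE^{(0)}$. Its limit is an
eigenform.
\end{proof}

\subsection{Simple random walks}

Let $B_{x,n}$ be the union of the $n$-cells containing $x$. It is a closed
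connected neighbourhood of $x$.

\begin{lemma}\label{lem:cap}
Let $E\in\cD$, $x\in V_0$, and let $B$ be a neighbourhood of $x$. Then
\[
  \min\Bigl\{\,\sum_{w\in W_n}E(f\circ F_w)\Bigm|
  f=1\text{ on }V_n\cap B_{x,n},\ f=0\text{ on }V_n\setminus B\,\Bigr\}\to0
  \qquad(n\to\infty).
\]
Consequently, equal weights are regular.
\end{lemma}

\begin{proof}
The topological boundary of $B_{x,l}$ has at most $N_0N_1$ points and does
not contain $x$. Given $s$, choose $l_1<\dots<l_s$ such that
$B_{x,l_1}\subset B$ and the boundaries of the $B_{x,l_i}$ are pairwise
disjoint. Let $f$ be the average of the indicator functions of these $s$
sets. Cells are connected, so $f$ is constant on all but at most
$sN_0N_1^2$ of the $n$-cells. For large $n$, each of the exceptional cells
meets only one of the boundaries, and $f$ oscillates by at most $1/s$ on
it. The energy of $f$ is thus at most $C/s$, which proves the first claim.

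For the second we may take $r_i=1$. The first claim gives
$\Lambda^nE(\1_{\{x\}})\to0$ for every $x\in V_0$. Hence
$\Lambda^nE\le E/2$ for some $n$. Iterating, we find
$\rho\ge2^{1/n}>1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:walk}]
Let all weights and all conductances of $E$ equal one, and count edges of
$G_m$ with multiplicity. Put $\mu_m(x)=\deg(x)/(N_0(N_0-1)N^m)$. These
measures converge weakly to the self-similar measure with equal weights,
and
\[
  \Delta_m=N_0(N_0-1)N^m\sigma_m(\id-\mathsf P_m).
\]
Theorem~\ref{thm:main} applies by Lemma~\ref{lem:cap}. Its first part also
shows that $(V_m,\sigma_m^{-1}R_m,\mu_m,x_m)$ converges in the pointed
Gromov--Hausdorff--Prokhorov sense, whenever the starting points
$x_m\in V_m$ converge in $K$. For compact resistance spaces, this implies
that the spaces embed isometrically into one metric space in which the
associated processes converge in law in the Skorokhod
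topology~\cite[Thm.~1.2 and Rem.~1.3]{Cr18}. The limit is a diffusion by
strong locality.
\end{proof}

\subsection{The renormalisation problem for iterates}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
We choose weights depending on $E$ so that the renormalised form is almost
independent of $E$, and then apply Brouwer's theorem.

Fix $l$ such that the sets $B_{x,l}$, $x\in V_0$, are pairwise disjoint.
Let $\cU$ be the finite set of those components of $K\setminus V_0$ which
contain an $l$-cell. Every point of $U\in\cU$ has a neighbourhood in $U$
which is a connected finite union of cells. By chaining such
neighbourhoods, we find a connected finite union of cells $O_U\subset U$
containing all $l$-cells in $U$. For a connected graph $\Gamma$ on
$V_0\sqcup\cU$ with unit conductances, let $E_\Gamma\in\cD$ be the trace
of its energy on $V_0$. There are finitely many such graphs. Let $\cB$ be a
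closed ball in $(\cD,d)$ whose open ball contains all $E_\Gamma$. The set
$\cB$ is compact and convex, and it does not depend on $n$.

For large $n$, the sets $B_{x,n}$ ($x\in V_0$) and $O_U$ ($U\in\cU$) are
pairwise disjoint connected unions of $n$-cells. Call them \emph{nodes}.
An $n$-cell not contained in a node lies in exactly one $B_{x,l}$ and in
exactly one component $U$ of $K\setminus V_0$. Let $A_{x,U}\subset W_n$ be
the class of the corresponding words. Its cells meet no cell of another
class, and no node except possibly $B_{x,n}$ and $O_U$. Join $x\in V_0$ to
$U\in\cU$ if a chain of cells from $A_{x,U}$ connects $B_{x,n}$ to $O_U$.
The resulting graph $\Gamma$ is connected, because $K$ is. For each edge of
$\Gamma$ put
\[
  \gamma_{x,U}(E)=\min\Bigl\{\,\sum_{w\in A_{x,U}}E(f\circ F_w)\Bigm|
  f=1\text{ on }V_n\cap B_{x,n},\ f=0\text{ on }V_n\cap O_U\,\Bigr\}.
\]
This is positive and continuous in $E$. By Lemma~\ref{lem:cap} with
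$B=K\setminus\bigcup_UO_U$, it is less than $1$ for all $E\in\cB$ once $n$
is large. Fix any such $n$.

For $\eps\in(0,1)$ define weights $r_w(E)$, $w\in W_n$, as follows. If
$w\in A_{x,U}$ for an edge of $\Gamma$, let $r_w(E)=\gamma_{x,U}(E)$.
Otherwise let $r_w(E)=\eps$. Let $\Lambda_\eps(E)\in\cD$ be the trace on
$V_0$ of $\sum_{w\in W_n}r_w(E)^{-1}E(f\circ F_w)$. As $\eps\downarrow0$,
this increases to the minimum over those $f$ which are constant on each
cell of weight $\eps$. Such functions are constant on each node. Classes
which do not belong to an edge impose no relation between different
nodes. Each edge contributes, after minimisation, exactly the squared
difference of the values on its two nodes. So
$\Lambda_\eps(E)\to E_\Gamma$, uniformly on $\cB$ by Dini's theorem.

For small $\eps$, the continuous map $\Lambda_\eps$ therefore sends $\cB$
into itself and has a fixed point $E$. All $r_w(E)$ lie in $(0,1)$, so $E$
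and these weights form a regular harmonic structure.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{A gasket with five cells}\label{ssec:five}

Take an equilateral triangle with apex $q_1$ and base vertices $q_2$ and
$q_3$. Place homothetic copies of ratio $1/2$ at $q_2$ and $q_3$, and one
of ratio $1/3$ at $q_1$. Fill the gap on each slanted side with a copy of
ratio $1/6$. The attractor is one of the $abc$-gaskets
of~\cite{HHW87,HHW94}. We use unit weights and conductances.

By the mirror symmetry, $\Lambda^mE$ is equivalent to a star with
resistance $x_m$ towards $q_1$ and $y_m$ towards each of $q_2$ and $q_3$.
The triangle--star transformation gives
\[
  x_{m+1}=x_m+\frac{2(x_m+y_m)^2}{2x_m+3y_m},\qquad
  y_{m+1}=y_m+\frac{2y_m(x_m+y_m)}{2x_m+3y_m}.
\]
The ratio $t_m=y_m/x_m$ satisfies
$t_{m+1}^{-1}=t_m^{-1}+(2+2t_m)/(4+5t_m)$, so that
$t_m^{-1}=m/2+O(\log m)$. Since $x_{m+1}/x_m=2(1+t_m/4+O(t_m^2))$, there
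is $c>0$ with
\[
  R_m(q_1,q_2)\sim c\,2^mm^{1/2},\qquad
  R_m(q_2,q_3)\sim4c\,2^mm^{-1/2}.
\]
Thus $\sigma_m=2^m\sqrt m$, and the simple random walk has the time scale
$10^m\sqrt m$. There is no eigenform for these weights. In $\wh K$ the base
of every cell is collapsed to a point, and $\sigma_m^{-1}R_m(q_2,q_3)$
tends to its limit only like $1/m$.

\subsection{The Sierpi\'nski gasket with unequal weights}

On the usual Sierpi\'nski gasket take $(r_1,r_2,r_3)=(3/2,1,1)$ and unit
conductances. With the same notation,
\begin{align*}
  \frac{x_{m+1}}{x_m}&=\frac32+\frac{(1+3t_m/2)^2}{2+5t_m}
  =2+\frac{t_m}4+O(t_m^2),\\
  \frac{y_{m+1}}{y_m}&=1+\frac{2+3t_m}{2+5t_m}=2-t_m+O(t_m^2).
\end{align*}
For all $t_m>0$ the first ratio exceeds $2$ and the second is less than
$2$. Hence $t_m\to0$, and then $t_m^{-1}=5m/8+O(\log m)$. The resistances
$R_m(q_1,q_2)$ and $R_m(q_2,q_3)$ are therefore asymptotic to constant
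multiples of $2^mm^{1/5}$ and $2^mm^{-4/5}$. The weights are regular, since
$3/2<\rho=2$, and Theorem~\ref{thm:main} holds with $\sigma_m=2^mm^{1/5}$.

\subsection{A cross with period two}

In the unit square, take three squares of side $1/3$ along one diagonal.
Complete the other diagonal with four squares of side $1/6$. Map the unit
square onto each of these seven squares by a similarity with rotation
angle $\pi/2$. The attractor is a pcf fractal whose boundary consists of
the four corners.

For unit weights, the resistances $a_m$ and $b_m$ across the two diagonals
satisfy $a_{m+1}=3b_m$ and $b_{m+1}=5a_m$. For the simple random walk we
have $a_0=b_0$, so $a_m/b_m$ alternates between $1$ and $3/5$. No
normalisation gives $R_m$ a non-zero limit along the full sequence. Hence
the residue classes in Theorems~\ref{thm:res} and~\ref{thm:main} cannot be
omitted.

\end{document}
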